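# Convergence of the Wright–Zhao flow formula: the Brjuno condition is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wright and Zhao expanded the formal flow $F_t$ of a map $F$ tangent to the identity over rooted trees, proved its addition law, and asked when the flow converges. We prove, in every dimension, that if $F$ and one further map $F_\tau$ converge, where $\tau$ is non-real or a Brjuno number, then the whole flow converges. The bounds are independent of the dimension. In every dimension $n\ge2$ the statement fails for every other $\tau$. For non-real $\tau$ we also give an absolutely convergent tree formula.

## 1. Introduction

Let $F=z+H$ be a convergent map germ at $0\in\mathbb C^n$, with $H$ of order at least $2$. There is a unique formal vector field $X$ of order at least $2$, the *D-log* of $F$, with $F=\exp(X)z$. Wright and Zhao [WZ] proved that

$$F_t:=\exp(tX)z=z+\sum_T\psi_T(t)\,\mathcal P_T. \tag{1}$$

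Here $T$ runs over rooted trees, $\mathcal P_T$ is the elementary differential of $H$ divided by $|\operatorname{Aut}T|$, and $\psi_T$ is the strict order polynomial of $T$. Their Main Theorem is

$$\psi_T(t+s)=\psi_T(t)+\psi_T(s)+\sum_{T'<T}\psi_{T\setminus T'}(t)\,\psi_{T'}(s).$$

This is the coefficient form of the addition law

$$F_{t+s}=F_s\circ F_t. \tag{2}$$

These identities are formal, and [WZ] ends with the question of when $F_t$ converges. We turn (1) and (2) into identities of holomorphic maps, under an arithmetic hypothesis that is optimal.

Put
$$\Gamma(F)=\{t\in\mathbb C: F_t\text{ is a convergent power series}\}.$$
By (2), this is a group containing $\mathbb Z$.

### Previous results

The algebra behind (1) and (2) belongs to Butcher's theory of tree series [Bu], and was extended to posets in [SWZ]. On convergence, the best results I know are the following.

* For $n=1$, the group $\Gamma(F)$ is $\mathbb C$ or $\frac1k\mathbb Z$. This is due to Baker [Ba], Écalle [Ec] and Liverpool [Li].
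* For every $n$, the group $\Gamma(F)$ is $\mathbb C$ or has zero logarithmic capacity. This follows from the Bernstein–Walsh argument, as used by Pérez-Marco [PM]. It excludes no countable group, not even $\mathbb Z+i\mathbb Z$.
* The D-log is always a Gevrey series (Brochero Martínez and López-Hernanz [BL]). The map $F$ is approximated by flows with exponentially small error; see Gelfreich and Vieiro [GV] for explicit bounds.
* Ribón [Ri] found unipotent germs in dimension two that are not even formally conjugate to the time-one map of an analytic vector field.

### New results

Call a finite set $S\subset\mathbb C$ containing $1$ *admissible* if it contains a non-real number, or if it is real and

$$\sum_{j\ge0}2^{-j}\log\frac{2}{\omega(2^j)}<\infty,\qquad \omega(q)=\min_{1\le k\le q}\ \max_{s\in S}|e^{2\pi iks}-1|. \tag{3}$$

A real number $\tau$ is a *Brjuno number* if $\{1,\tau\}$ satisfies (3). Every irrational non-Liouville number is a Brjuno number.

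We use the following standard equivalent form [Br, Yo, MMY]. For irrational $\tau$, let $\alpha_0=\{\tau\}$, $\alpha_{j+1}=\{1/\alpha_j\}$ and $\beta_j=\alpha_0\cdots\alpha_{j-1}$, with $\beta_0=1$. Then

$$\tau\text{ is a Brjuno number}\iff\sum_{j\ge0}\beta_j\log(1/\alpha_j)<\infty. \tag{4}$$

**Theorem A.** *Let $n\ge2$ and $\tau\in\mathbb C$. The following are equivalent.*

1. *For every convergent $F$ tangent to the identity in $\mathbb C^n$, convergence of $F_\tau$ implies convergence of $F_t$ for all $t\in\mathbb C$.*
2. *The number $\tau$ is non-real or is a Brjuno number.*

For example, the flow converges if and only if the single series $F_{\sqrt2}$ converges. Every $\Gamma(F)\ne\mathbb C$ is real and consists of rational and Liouville numbers.

Each direction has a stronger form. Write $F_t(z)=\Phi(t,z)=\sum_{d\ge1}\Phi_d(t,z)$, with $\Phi_d$ homogeneous of degree $d$ in $z$. Norms on $\mathbb C^n$ are Euclidean.

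**Theorem B (analytic flow formula).** *For each admissible $S$ there is $c>0$, depending only on $S$, with the following property. Let $n\ge1$. Suppose that each $F_s$, $s\in S$, is holomorphic on $|z|<2r_0$ and satisfies $|F_s(z)|\le2|z|$ there. Then, for all $d$, $t$ and $z$,*

$$|\Phi_d(t,z)|\le|z|\left(\frac{(1+2|t|)\,|z|}{c\,r_0}\right)^{d-1}. \tag{5}$$

*Hence (1), summed by degree, converges to a holomorphic function of $(t,z)$ on $(1+2|t|)|z|<cr_0$. The D-log converges on $|z|<cr_0$, and (2) is an identity of holomorphic germs for all $s,t$.*

A suitable $r_0$ exists whenever $S\subset\Gamma(F)$. The example $F_t=z/(1-tz)$ shows that the order $1/|t|$ of the radius is optimal.

**Theorem C (counterexamples).**

*(a) For every irrational non-Brjuno real number $\tau$, there is a convergent $F$ tangent to the identity in $\mathbb C^2$ with $\mathbb Z+\tau\mathbb Z\subset\Gamma(F)\neq\mathbb C$.*

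*(b) Every group between $\mathbb Z$ and $\mathbb Q$ equals $\Gamma(F)$ for some such $F$ in $\mathbb C^3$.*

Thus the Baker–Écalle–Liverpool dichotomy fails in every dimension $n\ge2$.

The coefficients in (1) grow factorially: for the trees of height one, $\psi_T'(0)$ runs through the Bernoulli numbers [WZ]. A second, non-real time removes this growth. Put $H^s=F_s-z$. For a rooted tree $T$ with vertices coloured by $\{1,\tau\}$, define $\mathcal P_T$ by placing $H^s$ at each vertex of colour $s$ (see §4). Let $v(T)$ be the number of vertices.

**Theorem D (absolutely convergent tree formula).** *Let $\tau\notin\mathbb R$ and let $K_0\subset\mathbb C$ be bounded. There are a constant $\kappa$ and explicit functions $\chi_T$ on $K_0$, independent of $n$ and $F$, with $|\chi_T|\le\kappa^{v(T)}$ and*

$$F_t=z+\sum_{T\text{ two-coloured}}\chi_T(t)\,\mathcal P_T\qquad(t\in K_0).$$

*If $F$ and $F_\tau$ converge, this series converges absolutely and uniformly for $t\in K_0$ and $z$ near $0$.*

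To my knowledge, Theorems A, C and D are new, as is Theorem B for $n\ge2$. I do not decide whether (3) is necessary when $S$ contains several irrational numbers.

The proof of Theorem B combines an inequality for polynomials with a Newton scheme in the tradition of Brjuno and Rüssmann. Using the best divisor among several commuting maps is an idea found in Moser [Mo]. Section 5 adapts Yoccoz's inverse renormalization [Yo]. The use of the Newlander–Nirenberg theorem to realize gluing data in §6 follows Malgrange and Martinet–Ramis [Ma].

## 2. Recovering a polynomial from its differences

Write $\Delta_sp(t)=p(t+s)-p(t)$. For $K\subset\mathbb C$ put $K_s=K\cap(K-s)$. Let $\mathcal B(K)$ be the algebra of bounded Borel functions on $K$, with the supremum norm $\|\cdot\|_K$.

**Lemma 2.1.** *Let $\tau\notin\mathbb R$ and $\varrho=1+|\tau|$. Let $L$ be an integer so large that*
$$K=\{a+b\tau: a,b\in[-L,L]\}$$
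*contains the disc $|t|\le3\varrho$. There are linear operators $I_s:\mathcal B(K_s)\to\mathcal B(K)$, for $s=1,\tau$, of norm at most $2L$, such that every polynomial $p$ with $p(0)=0$ satisfies*
$$p=I_1\Delta_1p+I_\tau\Delta_\tau p\quad\text{on }K.$$

*Proof.* For $t=a+b\tau\in K$ let $t^*=\{a\}+\{b\}\tau$, so $|t^*|\le\varrho$. Walk from $t^*$ to $t$ inside $K$, first by at most $L$ steps $\pm1$ and then by at most $L$ steps $\pm\tau$. Telescoping gives
$$p(t)=p(t^*)+(J_1\Delta_1p)(t)+(J_\tau\Delta_\tau p)(t),$$
where $(J_sf)(t)$ is a signed sum of at most $L$ values of $f$ on $K_s$.

Define
$$(\mathcal Ef)(t)=\frac1{2\pi i}\oint_{|u|=3\varrho}f(u)\,\frac{t^*\,du}{u(u-t^*)}.$$
This operator has norm at most $1/2$ on $\mathcal B(K)$. By Cauchy's formula, $(\mathcal Ep)(t)=p(t^*)-p(0)$. So $I_s=\sum_{j\ge0}\mathcal E^jJ_s$ has the required properties. ∎

**Proposition 2.2.** *Let $S$ be admissible. There are a compact set $K\supset[-1,1]$ and numbers $\Lambda(d)\ge1$ with $\sum_j2^{-j}\log\Lambda(2^j)<\infty$, such that*

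$$\|p\|_K\le\Lambda(d)\,\max_{s\in S}\|\Delta_sp\|_{K_s} \tag{6}$$

*for every polynomial $p$ of degree at most $d$ with $p(0)=0$.*

The right side of (6) uses only values of $p$ on $K$. This will let us iterate without shrinking the set of times.

*Proof.* If $S$ contains a non-real number, Lemma 2.1 gives (6) with $\Lambda=4L$.

Suppose $S$ is real. Take an integer $L\ge2+\max_{s\in S}|s|$ and put $K=[-L,L]$. Let $B=\|p\|_K$, and let $\varepsilon$ be the maximum in (6).

Let $f$ be the continuous $1$-periodic function equal to $p(t)-tp(1)$ on $[0,1]$. Since $|p(1)|\le\varepsilon$, telescoping gives
$$\|p-f\|_K\le(L+1)\varepsilon.$$
Thus, for $s\in S$, we have $|\Delta_sf|\le(2L+3)\varepsilon$ on $[0,1]$, and hence on $\mathbb R$. The Fourier coefficients of $f$ therefore satisfy
$$|\hat f(k)|\le(2L+3)\,\varepsilon/\omega(q)\qquad(1\le|k|\le q).$$

Bernstein's inequality gives $|p'(t)|\le dB/\sqrt{L^2-t^2}\le dB$ on $[0,1]$. So $f$ has Lipschitz constant at most $dB+\varepsilon$.

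Let $j_q$ be a Jackson kernel. It is a nonnegative trigonometric polynomial of degree at most $q$ and mean $1$, with $\int_{-1/2}^{1/2}|t|\,j_q(t)\,dt\le C_J/q$ for an absolute constant $C_J$. Put $g=j_q*f$. Since $f(0)=0$ and $|\hat g|\le|\hat f|$,
$$\|f\|_\infty\le2\|f-g\|_\infty+\|g-g(0)\|_\infty\le\frac{2C_J(dB+\varepsilon)}q+\frac{4q(2L+3)\varepsilon}{\omega(q)}.$$

Fix an integer $\ell\ge0$ with $2^\ell\ge4C_J$, and take $q=2^\ell d$. Then
$$B\le\frac B2+(L+2)\varepsilon+\frac{4q(2L+3)\varepsilon}{\omega(q)}.$$
As $\omega\le2$, this proves (6) with $\Lambda(d)=C_S\,d/\omega(2^\ell d)$ for a constant $C_S\ge2$. The required sum converges by (3). ∎

## 3. Proof of Theorem B

The polynomial $\psi_T$ has degree at most $v(T)$ and vanishes at $0$. The series $\mathcal P_T$ has order at least $v(T)+1$. So for $d\ge2$, the term $\Phi_d$ has degree at most $d-1$ in $t$ and vanishes at $t=0$.

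Take $K$ and $\Lambda$ from Proposition 2.2. Let $D$ denote differentiation in $z$, and put
$$b_d=\sup_{t\in K,\ |z|\le1}\|D\Phi_d(t,z)\|,\qquad \sigma_N(r)=\sum_{d=2}^Nb_dr^{d-1}.$$
By Euler's identity, $|\Phi_d(t,z)|\le b_d|z|^d$ for $t\in K$.

**Lemma 3.1.** *Let $N\ge1$ and $0<r\le r_0$. If $\sigma_N(r)\le\frac12$, then*
$$b_dr^{d-1}\le80N^2\Lambda(2N)\qquad(N<d\le2N).$$

*Proof.* We suppress $z$ from the notation, and write $O_m$ for a formal series of order at least $m$ in $z$. Set
$$U=\sum_{d\le N}\Phi_d,\qquad R=\Phi-U,\qquad M=D\Phi,\qquad W=M^{-1}R.$$
Then $R$ and $W$ are $O_{N+1}$, and $M-DU=O_N$.

The part of $M$ of degree $k$ in $z$ has degree at most $k$ in $t$. The same therefore holds for $M^{-1}$. So the homogeneous part $W_d$ is a polynomial in $t$ of degree at most $d-1$, and it vanishes at $t=0$.

For $t\in K$ and $|z|\le r$, the hypothesis gives

$$|U|\le\tfrac32r,\qquad\|DU\|\le\tfrac32,\qquad\|(DU)^{-1}\|\le2. \tag{7}$$

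Let $s\in S$. The addition law (2) and its derivative give
$$\Phi(t+s)=F_s(\Phi(t)),\qquad M(t+s)=DF_s(\Phi(t))\,M(t).$$
Expanding $F_s(\Phi-R)$ to first order in $R$, we obtain
$$\begin{aligned}F_s(U(t))-U(t+s)&=R(t+s)-DF_s(\Phi(t))R(t)+O_{2N+2}\\&=M(t+s)\,\Delta_sW(t)+O_{2N+2}.\end{aligned}$$
Replacing $M$ by $DU$ changes the last expression by $O_{2N+1}$. Hence
$$\Delta_sW(t)=DU(t+s)^{-1}\big[F_s(U(t))-U(t+s)\big]+O_{2N+1}.$$

For $t\in K_s$, the first term on the right is holomorphic on $|z|\le r$. By (7) it is bounded there by $2(3r+\frac32r)=9r$. Cauchy's inequality on complex lines through $0$ gives the same bound for each of its homogeneous parts. Thus
$$|\Delta_sW_d(t,z)|\le9r\qquad(t\in K_s,\ |z|\le r,\ d\le2N).$$

Apply (6) to the scalar product of $W_d(\cdot,z)$ with any unit vector. This gives $|W_d|\le9r\Lambda(2N)$ for $t\in K$, $|z|\le r$ and $d\le 2N$.

Finally,
$$R=DU\cdot\sum_{N<d\le2N}W_d+O_{2N+1}.$$
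By (7) and Cauchy's inequality, $|\Phi_d|\le14Nr\Lambda(2N)$ for $t\in K$, $|z|\le r$ and $N<d\le2N$. By homogeneity, this bound grows by a factor at most $e$ on the ball of radius $(1+1/d)r$. Cauchy's estimate for the derivative gives
$$b_dr^{d-1}\le e\,d\cdot14N\Lambda(2N)\le80N^2\Lambda(2N).\qquad∎$$

Now define
$$\vartheta_j=\big(80\cdot2^{4j+2}\Lambda(2^{j+1})\big)^{-2^{-j}},\qquad r_{j+1}=\vartheta_jr_j.$$
We claim that
$$\sigma_{2^j}(r_j)\le\sum_{0\le i<j}2^{-i-2}<\tfrac12.$$
This is trivial for $j=0$. Suppose it holds for $j$, and put $N=2^j$. Lemma 3.1 gives
$$\sum_{N<d\le2N}b_dr_{j+1}^{d-1}\le80N^3\Lambda(2N)\,\vartheta_j^N=2^{-j-2}.$$
Since $r_{j+1}\le r_j$, the claim follows for $j+1$.

The product $c=\prod_j\vartheta_j$ is positive by Proposition 2.2, and it depends only on $S$. The claim gives $b_d\le(cr_0)^{1-d}$ for all $d$.

By Bernstein's growth lemma, a polynomial of degree at most $m$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+2|t|)^m$ at every $t\in\mathbb C$. Taking $m=d-1$ proves (5). The other assertions follow from (5), since the coefficient vector of $X$ is $\partial_t\Phi(0,z)$. ∎

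## 4. Proof of Theorem D

In Lemma 2.1, choose $L$ so large that $K\supset K_0$. Let $T$ be a two-coloured tree whose root has colour $s$ and whose branches are $T_1,\dots,T_k$, with $k\ge0$. Let $m_1,m_2,\dots$ be the multiplicities of the isomorphism classes among the branches. Define recursively
$$\mathcal P_T=\frac{D^kH^s(\mathcal P_{T_1},\dots,\mathcal P_{T_k})}{m_1!\,m_2!\cdots},\qquad \chi_T=I_s\big((\chi_{T_1}\cdots\chi_{T_k})|_{K_s}\big).$$
The second formula is the recursion $\psi_T=\Delta_1^{-1}(\psi_{T_1}\cdots\psi_{T_k})$ of [WZ, Theorem 4.2], with $\Delta_1^{-1}$ replaced by the bounded operators $I_s$. By induction, $\|\chi_T\|_K\le\kappa^{v(T)}$ with $\kappa=2L$.

By (2), $\Delta_s\Phi=H^s(\Phi)$. Applying Lemma 2.1 to each coefficient of $\Phi-z$ gives

$$\Phi=z+I_1H^1(\Phi)+I_\tau H^\tau(\Phi)\quad\text{in }\mathcal B(K)[[z]]^n. \tag{8}$$

Since $H^s$ has order at least $2$, equation (8) has only one solution without constant term. Taylor's formula gives
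$$H^s\Big(z+\sum_T\chi_T\mathcal P_T\Big)=\sum_{T\text{ with root colour }s}\chi_{T_1}\cdots\chi_{T_k}\,\mathcal P_T.$$
So $z+\sum_T\chi_T\mathcal P_T$ solves (8), and therefore equals $\Phi$.

Let $\bar H^s$ be obtained from $H^s$ by replacing each coefficient by its absolute value. The tree series is majorized term by term by
$$Z=z+\sum_T\kappa^{v(T)}\mathcal P_T(\bar H^1,\bar H^\tau).$$
The same Taylor expansion shows that $Z=z+\kappa(\bar H^1+\bar H^\tau)(Z)$. If $H^1$ and $H^\tau$ converge, then so does $Z$, by the implicit function theorem. All terms of $Z$ have nonnegative coefficients, so the tree series converges absolutely and uniformly near $0$. ∎

## 5. Linearizable maps with small Siegel discs

For non-Brjuno $\tau$, Yoccoz constructed non-linearizable germs with multiplier $e^{2\pi i\tau}$. We need maps that are linearizable, but only on a very small disc. We prove this variant of his construction in full.

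We use the following consequence of Koebe's distortion theorem. If $f$ is injective and holomorphic on $|w|<r$ and $f(0)=0$, then

$$f(w)=f'(0)\,w\,e^{2\pi iu(w)},\qquad |u(w)|\le C|w|/r\quad\text{for }|w|\le r/2, \tag{9}$$

where $u$ is holomorphic and $C$ is an absolute constant.

Let $\mathbb D$ be the unit disc. Let $\mathcal L(\alpha)$ be the set of injective holomorphic maps $P:\mathbb D\to\mathbb C$ with $P(w)=e^{2\pi i\alpha}w+O(w^2)$ that are analytically linearizable at $0$. Let $\rho(\alpha)$ be the infimum of those $\rho<1$ for which some $P\in\mathcal L(\alpha)$ has a periodic orbit in $0<|w|\le\rho$. Put $\rho(\alpha)=1$ if there is no such $\rho$. Note that $\rho(\alpha)$ depends only on $\alpha$ modulo $1$.

**Lemma 5.1.** *There is an absolute constant $C_0$ such that, for every irrational $\alpha\in(0,1)$,*
$$\rho(\alpha)\le C_0\,\alpha\,\rho(1/\alpha)^\alpha.$$

*Proof.* Put $A=1/\alpha>1$ and take $Q\in\mathcal L(A)$. We construct $P\in\mathcal L(\alpha)$ from $Q$. All implied constants are absolute.

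*Step 1: a smooth model.* Write $Q(w)=e^{2\pi iA}we^{2\pi iu(w)}$ as in (9). Fix a smooth function $\sigma:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$v(Z)=\sigma(\operatorname{Im}Z)\,u(e^{-h}e^{2\pi iZ}),\qquad g(Z)=Z+A+v(Z).$$
By (9),
$$|v|+|\nabla v|\le\eta\,e^{-2\pi\operatorname{Im}Z},\qquad \eta=O(e^{-h}).$$
We fix $h$ to be a large absolute constant, so that $\eta$ is small.

Then $g$ is a diffeomorphism of $\mathbb C$ commuting with $Z\mapsto Z+1$. It is holomorphic outside the strip $0\le\operatorname{Im}Z\le1$. Above this strip it is a lift of $Q$ under $Z\mapsto e^{-h}e^{2\pi iZ}$.

For $-\frac14<\operatorname{Re}Z<A+\frac14$ put
$$\Theta(Z)=Z+\sigma\big(4(\operatorname{Re}Z-A)+2\big)\,v(Z-A).$$
This map is $C^1$-close to the identity. For $|\operatorname{Re}Z|<\frac14$ we have $\Theta(Z)=Z$ and $\Theta(Z+A)=g(Z)$. So $\Theta$ maps the strip $\Sigma=\{0\le\operatorname{Re}Z\le A\}$ onto the region between $i\mathbb R$ and $g(i\mathbb R)$. That region is a fundamental domain of $g$, because $g$ increases real parts by at least $1/2$. Hence $\Theta$ extends to a diffeomorphism of $\mathbb C$ with
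$$\Theta(Z+A)=g(\Theta(Z)).$$

The map $E(Z)=\Theta^{-1}(\Theta(Z)+1)$ commutes with $Z\mapsto Z+A$. We have $\Theta(Z)=Z+O(\eta)$ for $-A\le\operatorname{Re}Z\le3A$. Therefore $E(Z)=Z+1+O(\eta)$ on $\Sigma$, and hence everywhere.

*Step 2: straightening.* Let $\mu$ be the Beltrami coefficient of $\Theta$ on $\Sigma$, extended with period $A$. In $\Sigma$ it is supported in the half-strip $A-\frac12\le\operatorname{Re}Z\le A$, $\operatorname{Im}Z\ge0$, where it is $O(\eta e^{-2\pi\operatorname{Im}Z})$. So $\|\mu\|_p=O(\eta)$ on the cylinder $\mathbb C/A\mathbb Z$, for $1\le p\le\infty$.

We solve the Beltrami equation by the usual Neumann series [Ah]. Let $\mathcal C$ be convolution on the cylinder with $A^{-1}\cot(\pi Z/A)$, so that $\bar\partial\mathcal Cf=f$. This kernel is $O(1+1/\operatorname{dist}(Z,A\mathbb Z))$. Hölder's inequality gives
$$\|\mathcal Cf\|_\infty=O(\|f\|_1+\|f\|_4).$$
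The operator $\Pi=\partial\mathcal C$ is bounded on $L^4$ by the Calderón–Zygmund theorem. By scaling, its norm does not depend on $A$.

The equation $f=\mu(1+\Pi f)$ therefore has a solution with $\|f\|_4=O(\eta)$. Also
$$\|f\|_1\le\|\mu\|_1+\|\mu\|_{4/3}\|\Pi f\|_4=O(\eta).$$
The map $\Xi(Z)=Z+\mathcal Cf(Z)$ thus satisfies
$$\bar\partial\Xi=\mu\,\partial\Xi,\qquad\Xi(Z+A)=\Xi(Z)+A,\qquad\Xi(Z)=Z+O(\eta).$$
It is quasiregular and proper of degree one, so it is a quasiconformal homeomorphism. Set
$$\widehat P=\Xi\circ E\circ\Xi^{-1},\qquad\text{so that}\quad\widehat P(Z)=Z+1+O(\eta).$$

*Step 3: holomorphy.* The Beltrami coefficient of $\Theta$ equals $\mu$ on $\Sigma$. It also equals $\mu$ on $\{0\le\operatorname{Re}Z\le3A,\ |\operatorname{Im}Z|>2\}$, because $g$ is holomorphic for $|\operatorname{Im}Z|>1$.

Let $Z\in\Sigma$ with $\operatorname{dist}(Z,A\mathbb Z)>4$. Then $\operatorname{Re}Z<A-2$ or $|\operatorname{Im}Z|>3$. In either case $E(Z)$ lies in one of the two sets just named. Since $\Theta\circ E=\Theta+1$, the map $E$ preserves the conformal structure $\mu$ at almost every such $Z$. By periodicity and Weyl's lemma, $\widehat P$ is holomorphic where $\operatorname{dist}(Z,A\mathbb Z)>5$.

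Put $C_1=e^{10\pi}$. The coordinate
$$w=\frac{C_1\alpha}{e^{-2\pi i\alpha Z}-1}$$
identifies the cylinder with the Riemann sphere minus $\{0,-C_1\alpha\}$. The upper end corresponds to $w=0$. So $\widehat P$ induces a homeomorphism $P$ of the sphere fixing $0$ and $-C_1\alpha$.

If $|Z|\le5$, then $|e^{-2\pi i\alpha Z}-1|\le e^{10\pi\alpha}-1<C_1\alpha$, so $|w|>1$. Hence $P$ is holomorphic on $\mathbb D$, the punctures being removable. It has no pole there, because $w=\infty$ corresponds to $A\mathbb Z$ and $\widehat P$ moves points by less than $2$.

*Step 4: linearizability.* A linearization of $Q$ lifts to an injective holomorphic map $\xi(Z)=Z+o(1)$ on an upper half-plane, with
$$\xi(Z+1)=\xi(Z)+1,\qquad \xi(Z+A)=g(\xi(Z)).$$
We may assume that its image $V$ lies in $\operatorname{Im}Z>2$. Then $g(V)=V$ and $g$ is holomorphic on $V$. So $\Theta$ has Beltrami coefficient $\mu$ on all of $\Theta^{-1}(V)$.

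It follows that $\Xi\circ\Theta^{-1}\circ\xi$ is injective and holomorphic. It commutes with $Z\mapsto Z+A$, preserves the upper end, and conjugates $Z\mapsto Z+1$ to $\widehat P$. It therefore descends to a conjugacy near $0$ between multiplication by $e^{2\pi i\alpha}$ and $P$. Thus $P\in\mathcal L(\alpha)$.

*Step 5: periodic orbits.* Put $C_2=e^{h+4\pi}$ and $C_0=2C_1C_2$. Since $\rho(\alpha)\le1$, a periodic orbit of the sphere map $P$ in $0<|w|\le r$ gives $\rho(\alpha)\le r$, whether or not $r<1$.

Taking $Q$ to be the rotation and using the fixed point $-C_1\alpha$, we get $\rho(\alpha)\le C_1\alpha$. This proves the lemma if $C_2\rho(A)^\alpha\ge\frac12$.

Otherwise take $\rho>\rho(A)$ with $C_2\rho^\alpha<\frac12$, and choose $Q$ with a periodic orbit in $0<|w|\le\rho$. The full lift $\mathcal O$ of this orbit lies in
$$\operatorname{Im}Z\ge y:=\frac{\log(1/\rho)-h}{2\pi}>2,$$
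and $g(\mathcal O)=\mathcal O=\mathcal O+1$. The set $\Theta^{-1}(\mathcal O)$ has period $A$, and $\Theta$ is close to the identity on $\Sigma$. So the $\widehat P$-invariant set $\Xi\Theta^{-1}(\mathcal O)$ lies in $\operatorname{Im}Z\ge y-1$.

For $Z_0\in\mathcal O$ there are integers $p,q\ge1$ with $g^q(Z_0)=Z_0+p$. This means that
$$E^p(\Theta^{-1}Z_0)=\Theta^{-1}Z_0+qA.$$
Hence $P$ has a periodic orbit in
$$0<|w|\le\frac{C_1\alpha}{e^{2\pi\alpha(y-1)}-1}\le C_0\,\alpha\,\rho^\alpha,$$
where we used $e^{-2\pi\alpha(y-1)}\le C_2\rho^\alpha<\frac12$. Letting $\rho$ decrease to $\rho(A)$ finishes the proof. ∎

**Corollary 5.2.** *Let $\tau$ be irrational and not a Brjuno number. There are arbitrarily small $s>0$ for which the following exist:*

* *a map $P\in\mathcal L(\tau)$;*
* *a simply connected domain $\Omega$ with $\{|w|<s\}\subset\Omega\subset\mathbb D$ and $P(\Omega)\subset\Omega$;*
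* *an injective holomorphic map $\varphi(w)=w+O(w^2)$ on $\Omega$ with $\varphi\circ P=e^{2\pi i\tau}\varphi$;*
* *a point $a$ with $|a|<2s$ whose forward orbit leaves $\{|w|\le\frac12\}$.*

*Proof.* Iterating Lemma 5.1 gives $\rho(\tau)\le\prod_{j\le m}(C_0\alpha_j)^{\beta_j}$ for every $m$. Since $\alpha_j\alpha_{j+1}<\frac12$, the sum $\sum\beta_j$ converges. So (4) gives $\rho(\tau)=0$.

Choose $P\in\mathcal L(\tau)$ with a nonzero periodic point as close to $0$ as desired. Consider the set of points whose forward orbit stays in $|w|\le\frac12$. It is a neighbourhood of $0$, because $P$ is linearizable. Let $\Omega$ be the component of its interior containing $0$.

Then $P(\Omega)\subset\Omega$, and $\Omega$ is simply connected by the maximum principle. By Schwarz's lemma, the normalized Riemann map $\varphi$ of $\Omega$ conjugates $P$ to the rotation. So $\Omega$ contains no nonzero periodic point, and $s=\operatorname{dist}(0,\partial\Omega)$ is as small as desired. The disc $|w|<2s$ is not contained in $\Omega$, so it contains an escaping point $a$. ∎

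## 6. Proofs of Theorems C and A

### Proof of Theorem C(a)

We may assume $0<\tau<1$. Start from the flow
$$T_t(x,y)=(x,\ y+tx^2).$$
We modify $T_\tau$ over infinitely many thin channels in the $x$-plane, inserting one map from Corollary 5.2 in each channel.

*Step 1: the channels.* For $k\ge1$, let $\ell_k$ be the segment from $x_k=2^{-k-1}e^{i/k}$ to $2e^{i/k}$. Put $d_k(x)=\operatorname{dist}(x,\ell_k)/\delta_k$. Choose $\delta_k>0$ so small that $V_k=\{d_k\le6\}$ lies in the sector
$$\Big\{x\ne0:\ \big|\arg x-\tfrac1k\big|<\tfrac1{2k(k+1)}\Big\}.$$
The sets $V_k$ are disjoint and accumulate only on the real axis. Choose smooth functions $\theta_k(x)\in[0,1]$ equal to $1$ for $d_k\le3$ and to $0$ for $d_k\ge4$.

The compact set $\{|x|\le1,\ d_k\ge1\}$ has connected complement and does not contain $x_k$. By Runge's theorem there is a polynomial $e_k$ with $e_k(x_k)=1$ and $|e_k|\le\frac12$ on this set.

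*Step 2: the inserted maps.* Let $m_k$ be a positive integer, and let $s_k,P_k,\Omega_k,\varphi_k,a_k$ be as in Corollary 5.2. We choose them below. Write
$$P_k(w)=e^{2\pi i\tau}we^{2\pi iu_k(w)},\qquad\varphi_k(w)=we^{2\pi iv_k(w)},$$
with $u_k(0)=v_k(0)=0$. The linearization equation becomes

$$u_k+v_k\circ P_k=v_k\quad\text{on }\Omega_k. \tag{10}$$

Define
$$w_k(x,y)=a_k\,e_k(x)^{m_k}\,e^{2\pi iy/x^2},$$
$$D_k=\{|x|<1,\ d_k<6,\ |y|<4\},\qquad D_k'=D_k\cap\{d_k>1\}.$$
With $M_k=\sup_{D_k}|e^{2\pi iy/x^2}|<\infty$, we have
$$\sup_{D_k'}\frac{|w_k|}{s_k}\le2^{1-m_k}M_k,\qquad\sup_{D_k}|w_k|\le2s_kM_k\max_{V_k}|e_k|^{m_k}.$$

The first bound does not depend on $s_k$. So, given $\varepsilon_k>0$, we can first choose $m_k$ large and then $s_k$ small so that, by (9), the following hold.

* On $D_k$ we have $|w_k|<\frac12$, and $f_k:=x^2u_k(w_k)$ is holomorphic and bounded by $\varepsilon_k$.
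* On $D_k'$ we have $|w_k|<s_k/2$, and $g_k:=x^2v_k(w_k)$ is holomorphic and bounded by $\varepsilon_k$.

Put
$$G_k(x,y)=(x,\ y+\tau x^2+f_k),\qquad\Psi_k(x,y)=(x,\ y+\theta_k(x)g_k).$$
Then

$$w_k\circ T_1=w_k,\qquad w_k\circ G_k=P_k\circ w_k. \tag{11}$$

In particular, $\Psi_k$ commutes with $T_1$. Where $\theta_k=1$, equation (10) gives $\Psi_k\circ G_k=T_\tau\circ\Psi_k$.

For small $\varepsilon_k$, the map $\Psi_k$ is injective on each fibre disc $|y|<3$, and the image of that disc contains $|y|<2$. We may therefore define, on $\{|x|<\frac12,\ |y|<1\}$,
$$\widetilde G=\begin{cases}G_k&\text{where }d_k<3,\\ \Psi_k^{-1}\circ T_\tau\circ\Psi_k&\text{where }2<d_k<5,\\ T_\tau&\text{where }d_k>4\text{ for all }k.\end{cases}$$
The definitions agree on the overlaps.

On $\{|x|<\frac12,\ |y|<2\}$ define
$$\nu=\frac{g_k\,\partial_{\bar x}\theta_k}{1+\theta_k\,\partial_yg_k}\quad\text{where }2<d_k<5,\qquad\nu=0\quad\text{elsewhere}.$$

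Both $\widetilde G-T_\tau$ and $\nu$ are sums of smooth terms, the $k$-th term being supported over $\{d_k\le4\}$. The domains and cutoffs were fixed before $\varepsilon_k$. By Cauchy's estimates, we can therefore choose $\varepsilon_k$ so that both $k$-th terms have $C^k$ norm at most $2^{-k}$. Then $\widetilde G-T_\tau$ and $\nu$ are $C^\infty$, and they vanish to infinite order on $x=0$. The function $\nu$ is holomorphic in $y$.

*Step 3: the complex structure.* Let $J$ be the almost complex structure whose $(1,0)$-forms are spanned by $dx$ and $dy+\nu\,d\bar x$. Its $(0,1)$ vector fields $\partial_{\bar y}$ and $\partial_{\bar x}-\nu\partial_y$ commute, so $J$ is integrable.

Where $2<d_k<5$, the structure $J$ is the pullback of the standard structure by $\Psi_k$. It is standard outside the sets $3\le d_k\le4$. Hence $T_1$ and $\widetilde G$ preserve $J$ wherever $x\notin\mathbb R$. By continuity they preserve it everywhere.

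By the Newlander–Nirenberg theorem [NN], there is a smooth $J$-holomorphic chart $\Upsilon$ near $0$. Since $x$ is $J$-holomorphic and $\nu(0)=0$, we may take $\Upsilon=(x,Y)$ with $\Upsilon(0)=0$ and derivative the identity at $0$. We have $\partial_{\bar y}Y=0$ and $\partial_{\bar x}Y=\nu\,\partial_yY$. As $\nu$ vanishes to infinite order at $0$, the Taylor series $\widehat\Upsilon$ of $\Upsilon$ lies in $\mathbb C[[x,y]]^2$.

The germs
$$F=\Upsilon\circ T_1\circ\Upsilon^{-1},\qquad G=\Upsilon\circ\widetilde G\circ\Upsilon^{-1}$$
are holomorphic and tangent to the identity. Moreover
$$F_t=\widehat\Upsilon\circ T_t\circ\widehat\Upsilon^{-1},$$
because the coefficients of both sides are polynomials in $t$ that agree at the integers. Since $\widetilde G$ and $T_\tau$ have the same Taylor series, $F_\tau$ is the Taylor series of $G$. Thus $\tau\in\Gamma(F)$. Note also that the first component of every $F_t$ is $x$.

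*Step 4: divergence.* Suppose that $\Gamma(F)=\mathbb C$. By Theorem B with $S=\{1,i\}$, the series $F_t(z)$ converges and is $O(|z|)$ near $z=0$, uniformly for $t\in[0,2]$.

For large $k$, the curve
$$\gamma(t)=\Upsilon^{-1}\big(F_t(\Upsilon(x_k,0))\big),\qquad0\le t\le2,$$
is therefore defined and lies in $\{x_k\}\times\{|y|<1\}\subset D_k$. By (2), for $0\le t\le1$,
$$\gamma(t+1)=T_1(\gamma(t)),\qquad\gamma(t+\tau)=G_k(\gamma(t)).$$

Put $\zeta(t)=w_k(\gamma(t))$. Then $\zeta(0)=a_k$ and $|\zeta|<\frac12$. By (11),
$$\zeta(t+1)=\zeta(t),\qquad \zeta(t+\tau)=P_k(\zeta(t))\qquad(0\le t\le1).$$
By induction, $P_k^j(a_k)=\zeta(\{j\tau\})$ for all $j\ge0$. So the orbit of $a_k$ stays in $|w|<\frac12$. This contradicts the choice of $a_k$. ∎

### Proof of Theorem C(b)

Write the group as $\Gamma_0=\bigcup_{k\ge1}q_k^{-1}\mathbb Z$, with positive integers $q_k$ such that $q_k\mid q_{k+1}$. Put $m_k=kq_k$, a strictly increasing sequence.

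Conjugate the flow $(x,e^{tx}y,u)$ by the formal shear
$$u\mapsto u+\sum_k\frac{y^{m_k}}{x-2\pi i/k}.$$
The result is
$$F_t(x,y,u)=\Big(x,\ e^{tx}y,\ u+\sum_{k\ge1}\frac{e^{tm_kx}-1}{x-2\pi i/k}\,y^{m_k}\Big).$$
This is a one-parameter group of formal maps tangent to the identity, with coefficients polynomial in $t$. So it is the formal flow of $F=F_1$.

If $t\notin\Gamma_0$, then $tq_k\notin\mathbb Z$ for every $k$. The $k$-th quotient then has a pole at $2\pi i/k$. These poles tend to $0$, so $F_t$ diverges.

If $t\in\Gamma_0$, then for all large $k$ the quotient is entire. By the maximum principle it is bounded by $2e^{8|t|m_k}$ on $|x|\le8$. So $F_t$ converges near $0$. In particular $F$ converges, and $\Gamma(F)=\Gamma_0$. ∎

### Proof of Theorem A

Condition 2 implies condition 1 by Theorem B with $S=\{1,\tau\}$.

Suppose condition 2 fails. If $\tau$ is irrational, Theorem C(a) gives a counterexample to condition 1 in dimension two. If $\tau=p/q$ is rational, take any map $F$ from Theorem C(a). Then $\Gamma(F^q)=q^{-1}\Gamma(F)$ contains $\tau$ and is not $\mathbb C$. For $n>2$, take the product with the identity of $\mathbb C^{n-2}$. ∎

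## References

[Ah] L. Ahlfors, *Lectures on Quasiconformal Mappings*, Van Nostrand, 1966.

[Ba] I. N. Baker, Permutable power series and regular iteration, *J. Austral. Math. Soc.* 2 (1962), 265–294.

[BL] F. E. Brochero Martínez and L. López-Hernanz, Gevrey class of the infinitesimal generator of a diffeomorphism, *Astérisque* 323 (2009), 33–40.

[Br] A. D. Brjuno, Analytic form of differential equations, *Trans. Moscow Math. Soc.* 25 (1971) and 26 (1972).

[Bu] J. C. Butcher, An algebraic theory of integration methods, *Math. Comp.* 26 (1972).

[Ec] J. Écalle, *Théorie des invariants holomorphes*, Publ. Math. Orsay 67 (1974).

[GV] V. Gelfreich and A. Vieiro, Discrete averaging for discrete time dynamical systems, arXiv:2603.10737.

[Li] L. S. O. Liverpool, Fractional iteration near a fix point of multiplier 1, *J. London Math. Soc.* (2) 9 (1975), 599–609.

[Ma] B. Malgrange, Travaux d'Écalle et de Martinet–Ramis sur les systèmes dynamiques, *Séminaire Bourbaki*, exposé 582 (1981/82).

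[MMY] S. Marmi, P. Moussa and J.-C. Yoccoz, The Brjuno functions and their regularity properties, *Comm. Math. Phys.* 186 (1997).

[Mo] J. Moser, On commuting circle mappings and simultaneous Diophantine approximations, *Math. Z.* 205 (1990).

[NN] A. Newlander and L. Nirenberg, Complex analytic coordinates in almost complex manifolds, *Ann. of Math.* 65 (1957).

[PM] R. Pérez-Marco, Total convergence or general divergence in small divisors, *Comm. Math. Phys.* 223 (2001).

[Ri] J. Ribón, Non-embeddability of general unipotent diffeomorphisms up to formal conjugacy, arXiv:0902.2985.

[SWZ] J. Shareshian, D. Wright and W. Zhao, A new approach to order polynomials of labeled posets and their generalizations, preprint, 2003.

[WZ] D. Wright and W. Zhao, D-log and formal flow for analytic isomorphisms of n-space, *Trans. Amer. Math. Soc.* 355 (2003).

[Yo] J.-C. Yoccoz, Théorème de Siegel, nombres de Bruno et polynômes quadratiques, *Astérisque* 231 (1995).
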